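\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
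\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vn}{\mathbf n}
\newcommand{\dpw}[1]{^{\langle #1\rangle}}
\newcommand{\sd}{s^{\mathrm{diff}}}

\begin{document}

\title[The differential signature is a limit]{Asymptotic colengths of differential powers: the differential signature is a limit in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article settles the convergence problem for the differential signature of Brenner, Jeffries and N\'u\~nez-Betancourt at closed points of algebraic varieties. In characteristic zero, the limit superior that defines it is always a limit. In every positive characteristic, convergence fails for the quadric cone $xy=zw$. We also show that, in characteristic zero, the signature is positive exactly when the differential powers and the ordinary powers of the maximal ideal are linearly equivalent.
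\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article studies the colengths of a family of ideals that measures a singularity by its differential operators.

The model is the $F$-signature of an $F$-finite local ring of characteristic $p$. It is the limit of the normalized colengths of the Frobenius splitting ideals. Tucker proved that this limit exists \cite{Tuc}, and it is positive exactly for strongly $F$-regular rings \cite{AL}. One can transport it to characteristic zero by reduction modulo $p$; see \cite{AA} for recent progress.

Brenner, Jeffries and N\'u\~nez-Betancourt \cite{BJNB} proposed an intrinsic analogue. Let $(R,\fm)$ be a local algebra of dimension $d$ over a field $k$, and let $D^n(R)$ be the module of $k$-linear differential operators of order at most $n$.

\begin{definition}
The \emph{differential powers} of $\fm$ \cite{DDGHN} and the \emph{differential signature} of $R$ \cite{BJNB} are
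\[
\fm\dpw{n}=\{f\in R:\delta(f)\in\fm\text{ for all }\delta\in D^{n-1}(R)\},
\qquad
\sd(R)=\limsup_{n\to\infty}\,d!\,\frac{\ell(R/\fm\dpw{n})}{n^d}.
\]
\end{definition}

This invariant bounds the order of the local \'etale fundamental group \cite{JS}. Its positivity is among the hypotheses under which Bernstein's inequality has been extended to singular rings \cite{AHJNTW}. Whether the limit superior is a limit was left open in \cite{BJNB}. That paper proves convergence when $\bigoplus_n D^n(R)/D^{n-1}(R)$ is a finitely generated algebra, and computes the signature of quotient, toric, determinantal and quadric singularities in characteristic zero. We know of no more general convergence result. The finite generation hypothesis already fails for the cone over a smooth plane cubic \cite{BGG}.

\textbf{Limits for families of ideals:} Cutkosky \cite{Cut}, following Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and Kaveh and Khovanskii \cite{KK}, proved that normalized colengths converge for graded families of $\fm$-primary ideals in analytically unramified rings. Das and Meng \cite{DM} weakened the hypothesis to $cI_mI_n\subset I_{m+n}$ for a fixed nonzerodivisor $c$. They also showed that the opposite relation $I_{m+n}\subset I_mI_n$ does not force convergence. No weakly graded relation is known for differential powers in general, so these theorems cannot be applied to them directly.

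\subsection{Results of this paper}

\begin{headthm}[Theorem \ref{thm:general}]\label{thmA}
Let $k$ be a field of characteristic zero. Let $(R,\fm)$ be a reduced local ring of dimension $d$, essentially of finite type over $k$, with $R/\fm$ finite over $k$. Then
\[
\sd(R)=\lim_{n\to\infty}d!\,\frac{\ell(R/\fm\dpw{n})}{n^d}.
\]
\end{headthm}

The assumption on the characteristic is necessary, even for toric hypersurfaces with an isolated singularity.

\begin{headthm}[Theorem \ref{thm:charp}]\label{thmB}
Let $k$ be any field of characteristic $p>0$, and let $R$ be the local ring of $k[x,y,z,w]/(xy-zw)$ at the origin. Then
\[
\liminf_{n\to\infty}3!\,\frac{\ell(R/\fm\dpw{n})}{n^3}=\frac14<\frac7{27}\leqslant
\limsup_{n\to\infty}3!\,\frac{\ell(R/\fm\dpw{n})}{n^3}.
\]
\end{headthm}

The proof of Theorem \ref{thmA} follows the strategy of Das and Meng. They attach an upper and a lower limiting object to a family. They show that a single large index controls all much larger ones, up to a small translation in a fixed direction. Monotonicity then makes the two objects agree almost everywhere \cite[Sections 6 and 7]{DM}. For inverse families, the control comes from an \emph{OK basis}, which is a basis over the $p$-th powers that spans the ring up to one fixed multiplier \cite[Section 8]{DM}.

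We apply this strategy to spaces of operators in place of ideals. The colength of $\fm\dpw{N+1}$ is the rank of $D^N(R)\to\Hom_k(R,R/\fm)$ when $R/\fm=k$. It has size $N^d$, which is too small to be detected in spaces of operators of dimension about $N^{2d}$. So we first study the rank of
\[
D^N(R)\longrightarrow\Hom_k(R,R/\fm^{\lfloor\eta N\rfloor}),
\]
and let $\eta\to0$ at the end. A valuation on operators reduces this problem to operators whose coefficients have degree $O(N)$. Modulo $p$, a basis over the $p$-th powers turns an operator of order $pN$ into $p^{2d}$ operators of order $N$. We fix $N$ and let $p$ run through the large primes, which reaches every large scale. In a fixed characteristic only the scales $p^eN$ are reached, and this leaves room for Theorem \ref{thmB}.

\begin{remark}
Theorem \ref{thmA} does not cover nonreduced rings, or complete local rings that are not algebraizable. We also do not decide whether $\sd(R)$ is rational.
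\end{remark}

\textbf{Positivity:} To let $\eta\to0$ we need the differential powers to be \emph{bounded above linearly}, in the terminology of \cite{DM}. A positive limit superior concerns only a subsequence of indices, but it turns out to force this bound at all of them.

\begin{headthm}[Theorem \ref{thm:general}]\label{thmC}
Let $R$ be as in Theorem \ref{thmA}. Then $\sd(R)>0$ if and only if there is a positive integer $C$ such that $\fm\dpw{Cn}\subset\fm^n$ for all $n\geqslant1$.
\end{headthm}

\subsection{Applications}

\textbf{Principal parts:} Let $P^n_{R/k}$ be the $n$-th module of principal parts, and let $\frk$ denote the largest rank of a free summand. The \emph{principal parts signature} of \cite{BJNB} is the limit superior of the ratio below. For it we need no hypothesis on the residue field.

\begin{headcor}[Corollary \ref{cor:pp}]\label{corD}
For every local domain $R$ essentially of finite type over a field $k$ of characteristic zero, the sequence $\frk P^n_{R/k}/\rank P^n_{R/k}$ converges.
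\end{headcor}

\textbf{Outline.} Section \ref{sec:conv} sets up coordinates and the counting functions. Section \ref{sec:val} uses a valuation to approximate arbitrary operators by operators of linear degree. Section \ref{sec:frob} proves convergence for spaces of such operators. Section \ref{sec:proof} deduces Theorems \ref{thmA} and \ref{thmC} at analytically irreducible points. Section \ref{sec:charp} proves Theorem \ref{thmB}, and Section \ref{sec:red} gives the general statements in characteristic zero.

\section{Conventions and background}\label{sec:conv}

Throughout, $\NN$ contains $0$, and $|u|=u_1+\dots+u_d$ for $u\in\RR^d$. For $\Gamma\subset\RR^m$, we write $\Cone(\Gamma)$ for the set of finite nonnegative combinations of elements of $\Gamma$. We do not take its closure.

\subsection{Differential operators and differential powers}
Let $R$ be a finitely generated algebra over a field $k$. Put $D^{-1}(R)=0$. A $k$-linear map $\delta\colon R\to R$ lies in $D^n=D^n(R)$ if $[\delta,f]\in D^{n-1}$ for all $f\in R$. We use the following standard facts \cite[\S16]{EGA}.
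\begin{itemize}
\item $D^n=\Hom_R(P^n_{R/k},R)$ is a finitely generated $R$-module. Its formation commutes with localization and with extension of $k$.
\item $D^iD^j\subset D^{i+j}$.
\item $\delta(\mathfrak a^{n+j})\subset\mathfrak a^n$ for every $\delta\in D^j$ and every ideal $\mathfrak a$.
\end{itemize}

Fix a maximal ideal $\fm$, and let $\widehat R$ be the $\fm$-adic completion. We abbreviate
\[
I_n=\fm\dpw{n},\qquad \lambda(n)=\ell(R/I_n).
\]
The $I_n$ form a descending chain of ideals with $I_0=R$, and the facts above give
\begin{equation}\label{eq:basic}
\fm^n\subset I_n,\qquad \delta(I_{n+j})\subset I_n\quad\text{for }\delta\in D^j.
\end{equation}
Localizing at $\fm$ does not change $\lambda(n)$. Each $\delta\in D^j$ extends by continuity to an operator of order at most $j$ on $\widehat R$, and
\begin{equation}\label{eq:complete}
I_n\widehat R=\{f\in\widehat R:\delta(f)\in\fm\widehat R\text{ for all }\delta\in D^{n-1}\}.
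\end{equation}
Indeed, both sides are subgroups that contain $\fm^n\widehat R$ and meet $R$ in $I_n$.

\subsection{Two known theorems}

\begin{theorem}[Izumi, Rees; see \cite{Izu,Rees,HS}]\label{thm:izumi}
Let $(S,\fn)$ be an excellent local domain whose completion is a domain. Let $v$ be a divisorial valuation centered at $\fn$. There is a constant $C$ such that $v(g)\leqslant C\max\{j:g\in\fn^j\}$ for all $0\neq g\in S$.
\end{theorem}

\begin{theorem}[Khovanskii; see {\cite[Theorem 1.4]{KK}}]\label{thm:khov}
Let $\Gamma\subset\ZZ^m$ be a finitely generated semigroup that generates $\ZZ^m$ as a group. There is $\gamma_0\in\Gamma$ with $(\gamma_0+\Cone(\Gamma))\cap\ZZ^m\subset\Gamma$.
\end{theorem}

\subsection{Coordinates and degrees}\label{ss:coord}
In this subsection $k$ may have any characteristic. Let $R$ be a domain with fraction field $\FF$, finite over a polynomial subring $A=k[x_1,\dots,x_d]$. Suppose that $\FF=k(x)(\theta)$, where $\theta\in R$ has a separable minimal polynomial $\Phi\in A[X]$ of degree $r$. Put
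\[
B=A[\theta],\qquad c=\det\big(\Tr(\theta^{i+j})\big)_{0\leqslant i,j<r}\in A\setminus\{0\},
\]
where $\Tr$ is the trace from $\FF$ to $k(x)$. Thus $c$ is the discriminant of $\Phi$. Let $\theta_0^*,\dots,\theta_{r-1}^*$ be the basis dual to $1,\theta,\dots,\theta^{r-1}$ under the trace form. By Cramer's rule, $b_j:=c\,\theta_j^*$ lies in $B$. Since $\Tr(R)\subset A$, it follows that $cR\subset B$.

The ring $R[1/c]=B[1/c]$ is \'etale over $A$. So the Hasse derivatives $\partial^{[\alpha]}$ of $A$ extend to it; in characteristic zero they equal $\partial^\alpha/\alpha!$. Each $\delta\in D^N$ has a unique expression
\begin{equation}\label{eq:coeff}
\delta=\sum_{|\alpha|\leqslant N}a_\alpha\partial^{[\alpha]},
\qquad
a_\alpha=\sum_{\beta\leqslant\alpha}\binom{\alpha}{\beta}(-x)^{\alpha-\beta}\delta(x^\beta)\in R.
\end{equation}
In particular, $\delta$ is determined by its restriction to $A$.

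On $k(x)$, let $\deg$ be the degree of the numerator minus that of the denominator. Fix $\omega\in\NN$ such that, for each $j$, the coefficient of $X^{r-j}$ in $\Phi$ has degree at most $j\omega$. Extend $\deg$ to $\FF$ by
\[
\deg\Big(\sum_{j<r}f_j\theta^j\Big)=\max_j\,(\deg f_j+j\omega),\qquad f_j\in k(x).
\]
By induction, $\deg\theta^j\leqslant j\omega$ for all $j\in\NN$. Hence
\begin{equation}\label{eq:deg}
\deg(gg')\leqslant\deg g+\deg g',\qquad \deg\Tr(g)\leqslant\deg g.
\end{equation}
The second inequality holds because the coefficient of $\theta^j$ in $g\theta^j$ has degree at most $\deg g$.

For an operator $\delta$, we write $\deg\delta\leqslant K$ if $\deg\delta(f)\leqslant\deg f+K$ for all $f\in A$. By \eqref{eq:coeff},
\begin{equation}\label{eq:degop}
\deg\delta\leqslant K\iff \deg a_\alpha\leqslant K+|\alpha|\text{ for all }\alpha.
\end{equation}

\subsection{The counting functions}
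Keep the notation of \S\ref{ss:coord}, and fix a maximal ideal $\fm$ with $R/\fm=k$. We set $\fm^M=R$ for $M\leqslant0$.

\begin{definition}
For $N,K,L\in\NN$ and $M\in\ZZ$, put
\[
\mathcal D(N,K,L,M)=\{\delta\in D^N:\deg\delta\leqslant K,\ \delta(c^LR)\subset\fm^M\},
\]
and let $h(N,K,L,M)$ be its dimension over $k$. Let $\rho(N,L,M)$ be the rank of the $k$-linear map
\[
D^N\longrightarrow\Hom_k(R,R/\fm^M),\qquad \delta\longmapsto\big(f\mapsto\delta(c^Lf)\big).
\]
Let $\rho_K(N,L,M)$ be the rank of its restriction to the operators with $\deg\delta\leqslant K$. Real arguments are always rounded down.
\end{definition}

These numbers are finite, and for every $M'\leqslant0$ we have
\begin{equation}\label{eq:rank}
\rho_K(N,L,M)=h(N,K,L,M')-h(N,K,L,M).
\end{equation}
The function $\rho$ is nonincreasing in $L$ and nondecreasing in $M$.

For $\va,\va'\in\RR^4$, write $\va\preceq\va'$ if $a_i\leqslant a_i'$ for $i\leqslant3$ and $a_4\geqslant a_4'$. Then $h$ is nondecreasing for $\preceq$. We fix the direction
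\[
\vb=(1,1,1,-1).
\]
By \eqref{eq:degop} and the inclusion $R\subset c^{-1}B$, we have $h(t\va)=O(t^{2d})$ as $t\to\infty$.

\begin{setup}\label{setup}
The field $k$ is algebraically closed of characteristic zero. The ring $R$ is a finitely generated $k$-domain of dimension $d\geqslant1$, and $\fm$ is a maximal ideal such that $\widehat R$ is a domain. We fix a Noether normalization with $x_1,\dots,x_d\in\fm$, together with $\theta$, $c$ and $\omega$ as in \S\ref{ss:coord}.
\end{setup}

\section{A valuation on operators and approximation in linear degree}\label{sec:val}

Adopt Setup \ref{setup} in this section. We have no bound on the degrees of generators of $D^N$. We show that operators of degree linear in $N$ nevertheless account for almost all of $\rho$. The argument is the semigroup form of Fujita approximation \cite{LM,KK}, applied to an analogue for operators of the valuations used in \cite{DM}.

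\subsection{The valuation}
Choose a resolution $Y\to\Spec R$ that is an isomorphism over $\Spec R[1/c]$, and on which the zero set of $c$ has simple normal crossings. Choose a closed point $y\in Y$ over $\fm$. There are regular parameters $z_1,\dots,z_d$ at $y$ for which $\det(\partial x_i/\partial z_j)$ is a unit times a monomial. We regard $R$ as a subring of $k[[z]]$, and put $\vartheta_j=z_j\,\partial/\partial z_j$.

By Cramer's rule there is $w\in\NN^d$ with $\partial/\partial x_i\in z^{-w}\sum_jk[[z]]\vartheta_j$ for all $i$. Also $\vartheta_jz^u=z^u(\vartheta_j+u_j)$. So \eqref{eq:coeff} shows that each $\delta\in D^n$ has a unique expansion
\[
\delta=\sum_{u\in\NN^d-nw}z^uP_u(\vartheta_1,\dots,\vartheta_d),
\]
where the $P_u$ are polynomials over $k$ of degree at most $n$.

Order $\ZZ^d$ first by $|u|$ and then lexicographically. For $\delta\neq0$, set $\nu(\delta)=(u,\alpha)$, where $u$ is the least index with $P_u\neq0$ and $\alpha$ is the greatest exponent occurring in $P_u$. We have
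\[
z^uP(\vartheta)\,z^{u'}P'(\vartheta)=z^{u+u'}P(\vartheta+u')P'(\vartheta),
\]
and translation does not change the leading term of $P$. Therefore $\nu(\delta\delta')=\nu(\delta)+\nu(\delta')$, and
\[
\Gamma=\{(\nu(\delta),n):n\in\NN,\ 0\neq\delta\in D^n\}\subset\ZZ^{2d+1}
\]
is a semigroup.

\begin{lemma}\label{lem:gamma}
The semigroup $\Gamma$ generates $\ZZ^{2d+1}$ as a group. The linear form $\varphi(u,\alpha,n)=|u|+(|w|+1)n$ is at least $1$ on $\Gamma\setminus\{0\}$.
\end{lemma}

\begin{proof}
The identity operator gives $(0,0,1)\in\Gamma$. Each $z_j$ is a quotient of elements of $R=D^0$, so the group contains $(e_j,0,0)$. For a suitable $0\neq g\in R$, the derivation $g\vartheta_j$ preserves $R$, so the group also contains $(0,e_j,1)$. This proves the first claim.

On $\Gamma$ we have $|u|\geqslant-n|w|$, so $\varphi\geqslant n$. If $n=0$, then $\alpha=0$ and $u\in\NN^d$, so $\varphi=|u|$ vanishes only at the origin.
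\end{proof}

\subsection{Approximation}

\begin{proposition}\label{prop:approx}
For every $\epsilon>0$ there is $K_0\in\NN$ with the following property. For all large $N$, and all $K\geqslant K_0N$, $L\geqslant0$ and $M\leqslant N$,
\[
\rho(N,L,M)\leqslant\rho_K(N,L,M)+\epsilon N^{2d}.
\]
\end{proposition}

\begin{proof}
The order function $\ord_z$ of $k[[z]]$ restricts to a divisorial valuation centered at $\fm$. By Theorem \ref{thm:izumi} there is $T>0$ such that every $g\in R$ with $\ord_zg\geqslant TN$ lies in $\fm^N$. Let $Z_N\subset D^N$ consist of the operators with $P_u=0$ whenever $|u|<TN$. These operators send $R$ into $\fm^N$, so they lie in the kernel of the map defining $\rho(N,L,M)$. It therefore suffices to show that the operators of degree at most $K_0N$ span a subspace of $D^N/Z_N$ of codimension at most $\epsilon N^{2d}$.

For a subsemigroup $\Gamma'\subset\Gamma$, put
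\begin{align*}
\Gamma'_N&=\{(u,\alpha)\in\ZZ^{2d}:(u,\alpha,N)\in\Gamma',\ |u|<TN\},\\
\Omega(\Gamma')&=\{(u,\alpha)\in\RR^{2d}:(u,\alpha,1)\in\Cone(\Gamma'),\ |u|<T\}.
\end{align*}
By Gaussian elimination, choosing one operator in $D^N$ for each value in $\Gamma_N$ gives a basis of $D^N/Z_N$. The set $\Omega(\Gamma)$ is convex. It is bounded, because its points satisfy $u\geqslant-w$, $\alpha\geqslant0$ and $|\alpha|\leqslant1$. Since $\Gamma_N\subset N\Omega(\Gamma)$, we get
\begin{equation}\label{eq:upcount}
\limsup_{N\to\infty}\#\Gamma_N/N^{2d}\leqslant\vol\Omega(\Gamma).
\end{equation}

Write $\Gamma$ as an increasing union of finitely generated subsemigroups. Their sets $\Omega$ exhaust $\Omega(\Gamma)$. So one of them, say $\Gamma'$, generates $\ZZ^{2d+1}$ and satisfies $\vol\Omega(\Gamma')>\vol\Omega(\Gamma)-\epsilon$.

Let $v$ be an interior point of $\Omega(\Gamma')$. Then $(v,1)$ is interior to $\Cone(\Gamma')$, so Theorem \ref{thm:khov} gives $\lfloor Nv\rfloor\in\Gamma'_N$ for all large $N$. The set $\{v:\lfloor Nv\rfloor\in\Gamma'_N\}$ has volume $\#\Gamma'_N/N^{2d}$. Fatou's lemma, used as in \cite[Section 6]{DM}, now yields
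\[
\liminf_{N\to\infty}\#\Gamma'_N/N^{2d}\geqslant\vol\Omega(\Gamma').
\]
Together with \eqref{eq:upcount}, this gives $\#(\Gamma_N\setminus\Gamma'_N)\leqslant\epsilon N^{2d}$ for large $N$.

It remains to realize $\Gamma'_N$ by operators of linear degree. Let $(\nu(\delta_i),n_i)$ be finitely many nonzero generators of $\Gamma'$, with $\delta_i\in D^{n_i}$. By \eqref{eq:deg} and the Leibniz rule, each $\partial/\partial x_j$ raises $\deg$ on $\FF$ by a bounded amount. Hence there is $C\geqslant0$ with $\deg\delta_i(g)\leqslant\deg g+C$ for all $i$ and all $g\in\FF$.

Let $(u,\alpha)\in\Gamma'_N$. By Lemma \ref{lem:gamma}, the element $(u,\alpha,N)$ is a sum of at most $(T+|w|+1)N$ generators. The corresponding product of the $\delta_i$ lies in $D^N$ and has value $(u,\alpha)$. Its degree is at most $C(T+|w|+1)N$. So any integer $K_0\geqslant C(T+|w|+1)$ works.
\end{proof}

\section{Frobenius bases and convergence for spaces of operators}\label{sec:frob}

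We keep Setup \ref{setup}. The aim of this section is to prove that $h(t\va)/t^{2d}$ converges for most $\va$.

\subsection{Reduction modulo $p$}
Choose $k$-algebra generators $y_1,\dots,y_\mu\in\fm$ of $R$. They also generate $\fm$. Choose a finitely generated $\ZZ$-subalgebra $\Lambda\subset k$ and a model $R_\Lambda=\Lambda[y_1,\dots,y_\mu]$ with $R_\Lambda\otimes_\Lambda k=R$. Put $\fm_\Lambda=(y_1,\dots,y_\mu)$. By generic freeness and \cite[9.7.7]{EGA}, we may enlarge $\Lambda$ so that the following hold.
\begin{enumerate}
\item The $x_i$ and $\theta$ lie in $R_\Lambda$, and $\Phi$ has coefficients in $\Lambda[x]$. The ring $R_\Lambda$ is finite over $\Lambda[x]$, and $R_\Lambda[1/c]=\Lambda[x,\theta,1/c]$.
\item Some coefficient of the top degree form of $c$ is a unit of $\Lambda$.
\item The $\Lambda$-modules $R_\Lambda$, $R_\Lambda/cR_\Lambda$ and all $\fm_\Lambda^j/\fm_\Lambda^{j+1}$ are free.
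\item For every homomorphism from $\Lambda$ to a field $\kappa$, the ring $R_\kappa=R_\Lambda\otimes_\Lambda\kappa$ is a domain.
\end{enumerate}
Each $R_\kappa$ then satisfies the hypotheses of \S\ref{ss:coord}, with the same $r$, $\omega$ and $\deg c$. Its elements $c$ and $b_j$ and its Hasse derivatives are obtained by base change from $\Lambda$. We write $\mathcal D_\kappa$ and $h_\kappa$ for the resulting spaces and their dimensions. Thus $h_k=h$.

\begin{lemma}\label{lem:semi}
Let $\vn\in\NN^3\times\ZZ$.
\begin{enumerate}
\item We have $h(\vn)\leqslant h_\kappa(\vn)$ for every residue field $\kappa$ of $\Lambda$.
\item For every sufficiently large prime $p$, there is a finite residue field $\kappa$ of $\Lambda$ of characteristic $p$ with $h_\kappa(\vn)=h(\vn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\vn=(N,K,L,M)$. Let $E$ be the finite free $\Lambda$-module with basis the operators
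\[
c^{-1}x^\gamma\theta^j\partial^{[\alpha]},\qquad |\alpha|\leqslant N,\quad 0\leqslant j<r,\quad |\gamma|+j\omega\leqslant K+|\alpha|+\deg c.
\]
By \eqref{eq:coeff} and \eqref{eq:degop}, $\mathcal D_\kappa(\vn)$ consists of those $\delta\in E\otimes\kappa$ that satisfy, for every monomial $g$ in the $y_i$,
\[
\delta(g)=0\text{ in }\big(R_\Lambda[1/c]/R_\Lambda\big)\otimes\kappa,
\qquad
\delta(c^Lg)=0\text{ in }\big(R_\Lambda[1/c]/\fm_\Lambda^M\big)\otimes\kappa.
\]
By condition (3), both $\Lambda$-modules in parentheses have exhaustive ascending filtrations with free quotients. So they are free. Hence $\mathcal D_\kappa(\vn)$ is the kernel over $\kappa$ of a fixed matrix with entries in $\Lambda$ and finitely many columns.

The rank of this matrix can only drop under specialization, which gives (1). The rank does not drop where a suitable nonzero minor $a\in\Lambda$ is invertible. The ring $\Lambda[1/a]$ is a finitely generated domain of characteristic zero, so it has finite residue fields of every large characteristic. This gives (2).
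\end{proof}

\subsection{Matrix coefficients of an operator}
The monomials $x^\beta$ with $0\leqslant\beta_i<p$ now play the part of the OK basis of \cite{DM}. The discriminant is a multiplier for all $p$ at once, as in the construction of test elements by Hochster and Huneke \cite[Section 6]{HH}. Estimates that are uniform in $p$ also occur in Hilbert--Kunz theory \cite{Smi}. For regular rings, writing an operator as a matrix over the $p$-th powers is the usual Frobenius descent; see \cite{ABL}.

\begin{lemma}\label{lem:matrix}
There is $C_0\in\NN$ such that, for every finite residue field $\kappa$ of $\Lambda$, of characteristic $p$, and every $\vn\in\NN^3\times\ZZ$,
\[
h_\kappa(p\vn)\leqslant p^{2d}\,h_\kappa(\vn+C_0\vb).
\]
\end{lemma}

\begin{proof}
Let $J=\{0,\dots,p-1\}^d$. The fraction field of $R_\kappa$ is separable over $\kappa(x)$, and $\kappa$ is perfect. So each element $g$ of this field has a unique expression
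\[
g=\sum_{\beta\in J}x^\beta\pi_\beta(g)^p.
\]
The maps $\pi_\beta$ are additive and satisfy $\pi_\beta(f^pg)=f\pi_\beta(g)$. For $g\in\kappa[x]$ we have $\pi_\beta(g)\in\kappa[x]$ and $\deg\pi_\beta(g)\leqslant(\deg g)/p$.

The trace commutes with $p$-th powers. Hence $(\theta^{jp})_j$ and $((\theta_j^*)^p)_j$ are dual bases, and $c^pg=\sum_j\Tr(g\theta^{jp})\,b_j^p$. Putting $\tau_\beta=c\,\pi_\beta$, we obtain
\[
\tau_\beta(g)=\sum_{j<r}\pi_\beta\big(\Tr(g\theta^{jp})\big)\,b_j.
\]
For $g\in R_\kappa$ the traces are polynomials. So \eqref{eq:deg} gives
\begin{equation}\label{eq:tau1}
\tau_\beta(g)\in R_\kappa,\qquad \deg\tau_\beta(g)\leqslant(\deg g)/p+C',
\end{equation}
where $C'=r\omega+\max_j\deg b_j$ is computed in characteristic zero. A monomial of degree at least $pM$ in $y_1,\dots,y_\mu$ is divisible by the $p$-th power of a monomial of degree at least $M-\mu$. Therefore
\begin{equation}\label{eq:tau2}
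\tau_\beta(\fm_\kappa^{pM})\subset\fm_\kappa^{M-\mu}.
\end{equation}

Let $\vn=(N,K,L,M)$ and $\delta\in\mathcal D_\kappa(p\vn)$. For $\alpha,\beta\in J$, define a $\kappa$-linear endomorphism of $R_\kappa$ by
\[
\delta_{\beta\alpha}(f)=\tau_\beta\big(\delta(x^\alpha f^p)\big).
\]
We check its order, degree and vanishing.
\begin{itemize}
\item For $g\in R_\kappa$ we have $[\delta_{\beta\alpha},g]=[\delta,g^p]_{\beta\alpha}$. The commutator with $g^p$ is the $p$-fold commutator with $g$, so it lowers the order by at least $p$. Thus any $N+1$ commutators kill $\delta_{\beta\alpha}$, and its order is at most $N$.
\item For $f\in\kappa[x]$ we have $\deg\delta(x^\alpha f^p)\leqslant p(d+\deg f+K)$. By \eqref{eq:tau1}, $\deg\delta_{\beta\alpha}\leqslant K+d+C'$.
\item Since $\delta(c^{pL}R_\kappa)\subset\fm_\kappa^{pM}$, \eqref{eq:tau2} gives $\delta_{\beta\alpha}(c^LR_\kappa)\subset\fm_\kappa^{M-\mu}$.
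\end{itemize}
So $\delta_{\beta\alpha}\in\mathcal D_\kappa(\vn+C_0\vb)$, with $C_0=\max\{d+C',\mu\}$.

If all $\delta_{\beta\alpha}$ vanish, then $\delta$ kills every $x^\alpha f^p$. It then kills $\kappa[x]$, so $\delta=0$. Hence $\delta\mapsto(\delta_{\beta\alpha})$ is an additive injection of $\mathcal D_\kappa(p\vn)$ into $p^{2d}$ copies of $\mathcal D_\kappa(\vn+C_0\vb)$. As $\kappa$ is finite, comparing cardinalities proves the lemma.
\end{proof}

\subsection{Comparison of the upper and lower limits}
For $\va\in\RR_{\geqslant0}^3\times\RR$, put
\[
h^{up}(\va)=\limsup_{t\to\infty}\frac{h(t\va)}{t^{2d}},\qquad
h^{low}(\va)=\liminf_{t\to\infty}\frac{h(t\va)}{t^{2d}},
\]
where $t$ runs through the real numbers.

\begin{proposition}\label{prop:shift}
For every $\zeta>0$ we have $h^{up}(\va)\leqslant h^{low}(\va+\zeta\vb)$. Consequently $h^{up}(\va+\zeta\vb)=h^{low}(\va+\zeta\vb)$ for all but countably many $\zeta>0$.
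\end{proposition}

\begin{proof}
Fix $t_0\geqslant2(C_0+1)/\zeta$. There is an integer vector $\vn$ with
\[
t_0(\va+\tfrac\zeta2\vb)\preceq\vn,\qquad \vn+C_0\vb\preceq t_0(\va+\zeta\vb).
\]
For each large prime $p$, choose $\kappa$ by applying Lemma \ref{lem:semi}(2) to $\vn+C_0\vb$. Lemmas \ref{lem:semi}(1) and \ref{lem:matrix} give
\[
h(p\vn)\leqslant h_\kappa(p\vn)\leqslant p^{2d}h_\kappa(\vn+C_0\vb)=p^{2d}h(\vn+C_0\vb)\leqslant p^{2d}h\big(t_0(\va+\zeta\vb)\big).
\]
By the prime number theorem there are primes $p=p(t)$ with $pt_0/t\to1$ as $t\to\infty$. For large $t$ we then have $t\va\preceq pt_0(\va+\frac\zeta2\vb)\preceq p\vn$. Therefore
\[
h^{up}(\va)\leqslant h\big(t_0(\va+\zeta\vb)\big)/t_0^{2d}.
\]
Taking the limit inferior over $t_0$ proves the first claim.

The function $\zeta\mapsto h^{low}(\va+\zeta\vb)$ is finite and nondecreasing, so it has at most countably many discontinuities. For $\zeta'>\zeta$ the first claim gives
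\[
h^{low}(\va+\zeta\vb)\leqslant h^{up}(\va+\zeta\vb)\leqslant h^{low}(\va+\zeta'\vb).
\]
So the upper and lower limits agree at every point of continuity.
\end{proof}

\section{Positivity and proof of the convergence}\label{sec:proof}

Adopt Setup \ref{setup}, and put
\[
\sigma=\limsup_{n\to\infty}\frac{\lambda(n)}{n^d},\qquad
e_0=\lim_{n\to\infty}\frac{\ell(R/\fm^n)}{n^d}>0.
\]
By \eqref{eq:basic}, $\sigma\leqslant e_0$. Filter $R/c^LR$ by the powers of $c$. Since $c\neq0$, we obtain a constant $C_1$ such that
\begin{equation}\label{eq:hyp}
\ell\big(R/(\fm^{N+1}+c^LR)\big)\leqslant L\cdot\ell\big(R/(\fm^{N+1}+cR)\big)\leqslant C_1LN^{d-1}
\qquad(N\geqslant1,\ L\geqslant0).
\end{equation}

\subsection{Estimates for the rank function}

\begin{lemma}\label{lem:sandwich}
Let $N,M\geqslant1$ and $L\geqslant0$ be integers.
\begin{enumerate}
\item $\rho(N,L,M)\geqslant\big(\lambda(N+1)-C_1LN^{d-1}\big)\,\ell(R/\fm^M)$.
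\item If $I_j\subset\fm^M$, then $\rho(N,0,M)\leqslant\lambda(N+j)\,\ell(R/\fm^M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functionals $f\mapsto\delta(c^Lf)\bmod\fm$, for $\delta\in D^N$, have common kernel $I_{N+1}:c^L$. So they form a space of dimension
\[
a=\ell\big(R/(I_{N+1}:c^L)\big)=\lambda(N+1)-\ell\big(R/(I_{N+1}+c^LR)\big)\geqslant\lambda(N+1)-C_1LN^{d-1}.
\]
Choose $\delta_1,\dots,\delta_a\in D^N$ and $f_1,\dots,f_a\in R$ such that the matrix $(\delta_i(c^Lf_j))$ is the identity modulo $\fm$. This matrix is invertible over $R/\fm^M$. Hence the map
\[
D^N\to(R/\fm^M)^a,\qquad\delta\mapsto\big(\delta(c^Lf_j)\big)_j,
\]
is surjective. It factors through the map defining $\rho(N,L,M)$.

(2) By \eqref{eq:basic}, each $\delta\in D^N$ sends $I_{N+j}$ into $\fm^M$. So the image of $D^N$ lies in $\Hom_k(R/I_{N+j},R/\fm^M)$.
\end{proof}

The next statement is where a limit superior turns into a limit inferior.

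\begin{proposition}\label{prop:liminf}
For $0\leqslant\xi\leqslant1$ and $0<\eta<1$,
\[
\liminf_{N\to\infty}\frac{\rho(N,\xi N,\eta N)}{N^{2d}}\geqslant(\sigma-C_1\xi)\,e_0\,\eta^d.
\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$, and take $K_0$ from Proposition \ref{prop:approx}. Put $\va=(1,2K_0,\xi,\eta)$ and $\va^0=(1,2K_0,\xi,0)$. By Proposition \ref{prop:shift}, there are arbitrarily small $\zeta\in(0,\eta)$ such that $h^{up}=h^{low}$ at both $\va+\zeta\vb$ and $\va^0+\zeta\vb$. Fix such a $\zeta$, and set
\[
K_1=\frac{2K_0+\zeta}{1+\zeta}\geqslant K_0,\qquad
\xi'=\frac{\xi+\zeta}{1+\zeta}\geqslant\xi,\qquad
\eta'=\frac{\eta-\zeta}{1+\zeta}\leqslant\eta.
\]
With $t=N/(1+\zeta)$, equation \eqref{eq:rank} reads
\[
\psi(N):=\rho_{K_1N}(N,\xi'N,\eta'N)=h\big(t(\va^0+\zeta\vb)\big)-h\big(t(\va+\zeta\vb)\big).
\]
So $\psi(N)/N^{2d}$ converges. For large $N$, monotonicity and Proposition \ref{prop:approx} give
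\[
\rho(N,\xi N,\eta N)\geqslant\psi(N)\geqslant\rho(N,\xi'N,\eta'N)-\epsilon N^{2d}.
\]
Using Lemma \ref{lem:sandwich}(1), we conclude that
\[
\liminf_{N\to\infty}\frac{\rho(N,\xi N,\eta N)}{N^{2d}}
\geqslant\limsup_{N\to\infty}\frac{\rho(N,\xi'N,\eta'N)}{N^{2d}}-\epsilon
\geqslant(\sigma-C_1\xi')\,e_0\,(\eta')^d-\epsilon.
\]
Let $\zeta\to0$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Positivity}
For $g\in R$, put $\operatorname{o}(g)=\sup\{n:g\in I_n\}\in\NN\cup\{\infty\}$. By \eqref{eq:basic}, for $f\in R$ and $\delta\in D^j$ we have
\begin{equation}\label{eq:o}
\operatorname{o}(g)\leqslant\operatorname{o}(fg),\qquad \operatorname{o}(g)\leqslant\operatorname{o}(\delta(g))+j.
\end{equation}
The following lemma reduces bounds on $\operatorname{o}$ to the powers of the single element $c$.

\begin{lemma}\label{lem:norm}
There is an integer $C_2\geqslant1$ such that, for all $M\geqslant1$ and all $g\in R\setminus\fm^M$,
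\[
\operatorname{o}(g)\leqslant\operatorname{o}(c^{C_2M})+C_2M.
\]
\end{lemma}

\begin{proof}
The domain $\widehat R$ is finite over $\widehat A=k[[x]]$. Let $G$ be the norm of $g$ for the extension of their fraction fields. The characteristic polynomial of $g$ has coefficients in $\widehat A$, so $G\in\widehat A\cap g\widehat R$.

Let $m$ be the order of the power series $G$. Then $m=\sum_if_iv_i(g)$, where the $v_i$ are the normalized extensions of the order valuation of $\widehat A$, and the $f_i$ are their residue degrees. The $v_i$ are divisorial and centered at $\fm\widehat R$. By Theorem \ref{thm:izumi} there is an integer $C_2\geqslant1$, independent of $g$ and $M$, with $m\leqslant C_2(M-1)$. So $m+1\leqslant C_2M$.

Choose $\alpha$ with $|\alpha|=m$ such that $\partial^\alpha G$ is a unit of $\widehat A$. Since $\Phi'(\theta)$ divides $c$ in $B$, the derivation $c\,\partial/\partial x_i$ preserves $B$. Hence $\partial/\partial x_i$ sends $c^{-j}B$ into $c^{-j-1}B$. As $R\subset c^{-1}B$, the operator $c^{m+1}\partial^\alpha$ lies in $D^m$. Its continuous extension to $\widehat R$ sends $G$ to $c^{m+1}$ times a unit.

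Suppose $g\in I_n$ with $n\geqslant m$. Then $G\in I_n\widehat R$, so $c^{m+1}\in I_{n-m}$ by \eqref{eq:complete}. Thus $\operatorname{o}(g)\leqslant\operatorname{o}(c^{m+1})+m$, and the lemma follows from \eqref{eq:o}.
\end{proof}

\begin{theorem}\label{thm:BAL}
Adopt Setup \ref{setup}. If $\sigma>0$, there is a positive integer $C$ with $I_{CM}\subset\fm^M$ for all $M\geqslant1$.
\end{theorem}

\begin{proof}
Each $\operatorname{o}(c^L)$ is finite. Otherwise $c^L$ would lie in every $I_n$, and \eqref{eq:hyp} would give $\sigma=0$.

Choose an integer $b\geqslant1$ with $b\sigma>C_1$. Apply Proposition \ref{prop:liminf} with $\xi=1/b$ and $\eta=1/(2bC_2)$, along $N=bL$. We find $L_0\geqslant2C_2$ such that, for all $L\geqslant L_0$,
\[
\rho(bL,L,M)>0,\qquad\text{where }M=\lfloor L/(2C_2)\rfloor.
\]
So there are $\delta\in D^{bL}$ and $f\in R$ with $g=\delta(c^Lf)\notin\fm^M$. By \eqref{eq:o} and Lemma \ref{lem:norm},
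\[
\operatorname{o}(c^L)\leqslant\operatorname{o}(g)+bL\leqslant\operatorname{o}(c^{\lfloor L/2\rfloor})+(b+1)L\qquad(L\geqslant L_0).
\]
Choose an integer $C_3\geqslant2(b+1)$ with $\operatorname{o}(c^L)\leqslant C_3L$ for $1\leqslant L<L_0$. By induction, this bound holds for all $L\geqslant1$.

Lemma \ref{lem:norm} now gives $\operatorname{o}(g)\leqslant(C_3+1)C_2M$ for every $M\geqslant1$ and every $g\notin\fm^M$. Take $C=(C_3+1)C_2+1$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:limit}
Adopt Setup \ref{setup}. Then $\lim_{n\to\infty}\lambda(n)/n^d=\sigma$.
\end{theorem}

\begin{proof}
We may assume $\sigma>0$. Take $C$ from Theorem \ref{thm:BAL}, and fix $0<\eta<1$. For large $n$, put
\[
N=\lfloor n/(1+C\eta)\rfloor,\qquad M=\lfloor\eta N\rfloor.
\]
Then $N+CM\leqslant n$, so Lemma \ref{lem:sandwich}(2) gives
\[
\lambda(n)\geqslant\lambda(N+CM)\geqslant\frac{\rho(N,0,M)}{\ell(R/\fm^M)}.
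\]
The denominator is asymptotic to $e_0\eta^dN^d$. Proposition \ref{prop:liminf} with $\xi=0$ therefore yields
\[
\liminf_{n\to\infty}\frac{\lambda(n)}{n^d}\geqslant\frac{\sigma}{(1+C\eta)^d}.
\]
Let $\eta\to0$.
\end{proof}

\section{Oscillation in positive characteristic}\label{sec:charp}

In this section $k$ has characteristic $p>0$, and $q=p^e$ with $e\geqslant1$. Put
\[
S=\{u\in\NN^4:u_1+u_2=u_3+u_4\},\qquad R=k[s^u:u\in S]\subset k[s_1,s_2,s_3,s_4].
\]
Then $R=k[s_1s_3,\,s_2s_4,\,s_1s_4,\,s_2s_3]\cong k[x,y,z,w]/(xy-zw)$. We call $j(u)=u_1+u_2$ the \emph{level} of $u$. There are $(j+1)^2$ monomials of level $j$. If $\fm$ is the homogeneous maximal ideal, then $\fm^j$ is spanned by the monomials of level at least $j$.

Each $D^n$ is $\ZZ^4$-graded, being the dual of a finitely generated graded module. So $I_n$ is spanned by monomials. Moreover, $s^u\notin I_n$ if and only if some $\delta\in D^{n-1}$ of multidegree $-u$ has $\delta(s^u)\neq0$.

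The first kind of operator below also exists in characteristic zero, where the signature of this ring is $1/4$ \cite{BJNB}. The second kind comes from the standard toric Frobenius splitting.

\begin{lemma}\label{lem:toric}
Let $u\in S$.
\begin{enumerate}
\item If $2j(u)<n$, then $s^u\notin I_n$.
\item If $u_i<q$ for all $i$, then $s^u\notin I_{3q}$.
\item If $j(u)=q-1$, then $s^u\in I_{2q-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Hasse derivative $\partial^{[u]}$ of $k[s_1,\dots,s_4]$ preserves $R$ and sends $s^u$ to $1$. Its order is at most $2j(u)$.

(2) The group algebra of $\ZZ S\cong\ZZ^3$ is a Laurent polynomial ring $k[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$. Define a $k$-linear endomorphism of it by
\[
\delta(s^v)=\begin{cases}s^{v-u}&\text{if }v-u\in q\ZZ^4,\\0&\text{otherwise.}\end{cases}
\]
Since $0\leqslant u_i<q$, this map preserves $R$. It sends $s^u$ to $1$. It commutes with each $t_i^q$, so its $q$-fold commutator with $t_i$ vanishes. Among any $3(q-1)+1$ commutators with $t_1,t_2,t_3$, some variable occurs $q$ times. Hence $\delta$ has order at most $3(q-1)$.

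(3) From $(s_1-s_2)^q=s_1^q-s_2^q$, and the same identity for $s_3,s_4$, we get
\[
g:=\big((s_1-s_2)(s_3-s_4)\big)^{q-1}=\sum_{j(v)=q-1}s^v.
\]
Let $\fn\subset R$ be the maximal ideal at which all monomials take the value $1$. We have
\[
s_2s_4\,(s_1-s_2)(s_3-s_4)=(s_1s_4-s_2s_4)(s_2s_3-s_2s_4)\in\fn^2,
\]
and $s_2s_4$ is a unit modulo $\fn^2$. So $g\in\fn^{2q-2}$.

Let $\delta\in D^{2q-3}$ have multidegree $-u$. It kills each $s^v$ of level $q-1$ with $v\neq u$, because $v-u\notin S$. Hence $\delta(s^u)=\delta(g)\in k\cap\fn=0$.
\end{proof}

\begin{theorem}\label{thm:charp}
For this ring, $\liminf_n 6\lambda(n)/n^3=1/4$ and $\limsup_n 6\lambda(n)/n^3\geqslant7/27$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:toric}(1),
\[
\lambda(n)\geqslant\sum_{0\leqslant j<n/2}(j+1)^2=\frac{n^3}{24}+O(n^2).
\]
Parts (1) and (3) give $I_{2q-2}=\fm^{q-1}$, so equality holds for $n=2q-2$. Thus the limit inferior is $1/4$.

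For $q-1\leqslant j\leqslant2q-2$, exactly $(2q-1-j)^2$ elements of level $j$ have all coordinates less than $q$. So parts (1) and (2) give
\[
\lambda(3q)\geqslant\sum_{0\leqslant j<3q/2}(j+1)^2+\sum_{3q/2\leqslant j\leqslant2q-2}(2q-1-j)^2
=\Big(\frac98+\frac1{24}\Big)q^3+O(q^2).
\]
The constant in parentheses is $7/6$. Hence $6\lambda(3q)/(3q)^3\geqslant7/27+O(1/q)$.
\end{proof}

\begin{remark}
The bound $7/27$ does not depend on $p$. So the differential signatures of the reductions modulo $p$ of this quadric do not tend to its signature in characteristic zero.
\end{remark}

\section{Reduction to the analytically irreducible case}\label{sec:red}

We now remove the extra assumptions of Setup \ref{setup}.

\begin{lemma}\label{lem:branches}
Let $R$ be a reduced finitely generated $k$-algebra, and let $\fm$ be a maximal ideal of height $d\geqslant1$. If $\widehat R$ is not a domain, then $\lambda(n)=O(n^{d-1})$.
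\end{lemma}

\begin{proof}
By excellence $\widehat R$ is reduced, so it has distinct minimal primes $P_1$ and $P_2$. Choose $g_i\notin P_i$ with $g_iP_i=0$. Let $f\in P_i$ and $\delta\in D^j$. The $(j+1)$-fold commutator of $\delta$ with $g_i$ is zero, and applying it to $f$ gives $g_i^{j+1}\delta(f)=0$. Hence $\delta(P_i)\subset P_i$.

By \eqref{eq:complete}, it follows that $P_1+P_2+\fm^n\widehat R\subset I_n\widehat R$. Since $\dim\widehat R/(P_1+P_2)<d$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:general}
Let $k$ have characteristic zero. Let $(R,\fm)$ be a reduced local ring of dimension $d$, essentially of finite type over $k$, with $R/\fm$ finite over $k$. Then $\lim_n\ell(R/\fm\dpw{n})/n^d$ exists. It is positive if and only if there is a positive integer $C$ with $\fm\dpw{Cn}\subset\fm^n$ for all $n\geqslant1$.
\end{theorem}

\begin{proof}
If $d=0$, then $R$ is a field and the statement is clear. Assume $d\geqslant1$. The containments in the statement force the limit superior to be positive. So we must prove convergence, and that positivity implies the containments. Since differential powers localize, we may replace $R$ by a reduced finitely generated algebra in which $\fm$ is maximal.

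Let $\bar k$ be an algebraic closure of $k$. The ring $\bar R=R\otimes_k\bar k$ is reduced. We have $\fm\bar R=\fm_1\cap\dots\cap\fm_a$, where $a=[R/\fm:k]$ and the $\fm_i$ are Galois conjugate maximal ideals of height $d$. Since $D^n(\bar R)=D^n(R)\otimes_k\bar k$,
\[
\fm\dpw{n}\bar R=\bigcap_i\fm_i\dpw{n},\qquad\text{while}\qquad \fm^n\bar R=\bigcap_i\fm_i^n.
\]
The Chinese remainder theorem and conjugacy give $\ell(R/\fm\dpw{n})=\ell(\bar R/\fm_1\dpw{n})$. Also, $\fm_1\dpw{Cn}\subset\fm_1^n$ implies $\fm\dpw{Cn}\subset\fm^n$, by conjugacy and faithful flatness. So we may assume $k=\bar k$.

If $\widehat R$ is not a domain, the limit is zero by Lemma \ref{lem:branches}. Otherwise $R$ becomes a domain after inverting an element outside $\fm$. Then Setup \ref{setup} holds, and Theorems \ref{thm:BAL} and \ref{thm:limit} apply.
\end{proof}

\begin{corollary}\label{cor:pp}
Let $R$ be a local domain essentially of finite type over a field $k$ of characteristic zero. Then $\frk P^n_{R/k}/\rank P^n_{R/k}$ converges.
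\end{corollary}

\begin{proof}
Write $R=T_{\mathfrak p}$, where $T$ is a finitely generated domain of dimension $d$. Then $\rank P^n_{R/k}=\binom{n+d}{d}$. Let $k'$ be an algebraic closure of the residue field of $R$. Let $(R',\fm')$ be the localization of $T\otimes_kk'$ at the kernel of the natural map to $k'$. This ring is reduced of dimension $d$, the map $R\to R'$ is flat and local, and $P^n_{R'/k'}=R'\otimes_RP^n_{R/k}$.

The free rank of a finitely generated module over a local ring is the rank, over the residue field, of the evaluation pairing with its dual. So flat local base change preserves it. For $P^n_{R'/k'}$, this rank is the dimension of the space of functionals $f\mapsto\delta(f)\bmod\fm'$ with $\delta\in D^n(R')$. As observed in \cite{BJNB}, that dimension is $\ell(R'/(\fm')\dpw{n+1})$. Now apply Theorem \ref{thm:general} to $R'$ over $k'$.
\end{proof}

\end{document}
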